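\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\Spec{\operatorname{Spec}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Ker{\operatorname{Ker}}
\def\Fitt{\operatorname{Fitt}}
\def\GL{\operatorname{GL}}
\def\m{\mathfrak m}
\def\p{\mathfrak p}
\def\fkj{\mathfrak j}
\def\ol{\overline}

\title{Galois theory of Arf rings and descent without flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a finite equivalence relation on an affine scheme is effective, and that flat modules descend to its quotient, whenever its coordinate ring locally has a Smith normal form. Flatness is not assumed, and the hypothesis is automatic on a Dedekind domain. It follows that the finite equivalence relations on a Dedekind domain are in bijection with its Arf subrings. We also show that every finite group scheme over a Dedekind domain, flat or not, is the stabilizer of a vector in a representation of $\GL_N$.
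\end{abstract}

\maketitle

\section{Introduction}\label{intro}

This paper concerns the equivalence relation that underlies the strict closure. For an extension $A/R$ of commutative rings, the strict closure $R^*_A$ is the set of $\alpha\in A$ with $\alpha\otimes1=1\otimes\alpha$ in $A\otimes_RA$. Thus it is the ring of invariants of the equivalence relation $\Spec(A\otimes_RA)$ on $\Spec A$; see \cite{K}. We write $R^*$ when $A$ is the integral closure $\ol R$. Lipman \cite{L} introduced this notion in his study of the rings of Arf \cite{Arf}. Zariski conjectured that a one-dimensional Cohen--Macaulay semi-local ring is Arf if and only if $R=R^*$. This was proved in \cite{L} for rings containing a field and in \cite{C} in general. More recently, Isobe computed $R^*$ from the tower of blow-ups of $R$ \cite{I1}, and studied its finite generation \cite{I1,I2}.

These results describe the invariants of a relation that is already known to come from a subring. Two more basic questions remain. Is every finite equivalence relation \emph{effective}, that is, of the form $\Spec(A\otimes_RA)$? Do modules descend to the ring of invariants? For flat relations both answers are affirmative, by theorems of Grothendieck and Gabriel \cite{Gr,G}. However, a nontrivial normalization is never flat, and without flatness both answers are negative in general. Venken \cite{V} found a failure of descent over Artinian rings. The effectivity question was asked by Koll\'ar, and Raicu gave a counterexample on the affine plane \cite{K,R}. On the positive side, Raicu \cite{R} proved effectivity for torus-invariant relations on affine toric varieties. To our knowledge, the question has not been decided for nonsingular curves.

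Our first purpose is to answer both questions under a hypothesis much weaker than flatness. We say that a finitely presented module is \emph{of Smith type} if it is locally isomorphic to $A/(d_1)\oplus\cdots\oplus A/(d_n)$ with $d_1\mid d_2\mid\cdots\mid d_n$.

\begin{thm}[Theorem \ref{main}]\label{A}
Let $A$ be a commutative ring, and let $G=\Spec\Gamma$ be an equivalence relation on $\Spec A$ such that the $A$-module $\Gamma$ is of Smith type. Let $R$ be its ring of invariants. Then $A$ is a finitely generated $R$-module, $\Gamma=A\otimes_RA$, the Amitsur complex of $A/R$ is exact in positive degrees, and $R\to A$ is a morphism of effective descent for flat modules.
\end{thm}

There is no Noetherian hypothesis and no restriction on the dimension. The theorem covers flat relations, relations with invertible Fitting ideals, and all finite relations on Dedekind domains, Pr\"ufer domains and principal ideal rings. It determines exactly when Koll\'ar's question has an affirmative answer for a normal affine variety over an algebraically closed field: this happens if and only if the dimension is at most one (Corollary \ref{dim}).

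Our second purpose is to extend Zariski's conjecture to a Galois correspondence. It identifies Arf singularities with the quotients of nonsingular curves by finite equivalence relations.

\begin{thm}[Theorems \ref{galois} and \ref{CM}]\label{B}\leavevmode
\begin{enumerate}[$(1)$]
\item Let $A$ be a Dedekind domain. Taking invariants is a bijection from the finite equivalence relations on $\Spec A$ to the subrings $R$ such that $A$ is a finitely generated $R$-module and $R_M$ is an Arf ring for every maximal ideal $M$.
\item Let $R$ be a one-dimensional Cohen--Macaulay semi-local ring. Then the Amitsur complex of $\ol R/R$ is exact in positive degrees. Moreover, $R$ is an Arf ring if and only if $R\to\ol R$ is a morphism of effective descent for finitely generated projective modules.
\end{enumerate}
\end{thm}

In (2), $\ol R$ need not be finitely generated over $R$.

Our third purpose is to allow stabilizers. A flat groupoid of finite presentation defines an algebraic stack \cite{Ar}, and a finite flat group scheme is linear by its regular representation. Without flatness, the fppf quotient is in general not algebraic and the regular representation has torsion. Nevertheless, we have the following.

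\begin{thm}[Theorem \ref{stack} and Corollary \ref{chev}]\label{Cthm}
Let $A$ be a Dedekind domain and $X=\Spec A$.
\begin{enumerate}[$(1)$]
\item Every finite groupoid on $X$ is isomorphic to $X\times_{\mathcal Y}X$ for a finite surjective morphism from $X$ to a quotient stack $\mathcal Y=[\Spec S/\GL_N]$.
\item Every finite group scheme over $A$ is a closed subgroup scheme of some $\GL_{N,A}$, and is the stabilizer of a vector in a representation of $\GL_{N,A}$ on a finitely generated projective module.
\end{enumerate}
\end{thm}

The proofs rest on one construction. An invariant locally principal ideal $I$ splits a groupoid into its reduction modulo $I$ and a residual groupoid, defined by the annihilator of $I$. For a suitable Fitting ideal, the first is flat and the second is simpler. The use of this annihilator is modelled on \cite[Lemma 4.3]{C}, which treats a stable maximal ideal and is also a main tool in \cite{I1}. That Amitsur cohomology controls descent and effectivity is an idea of Grothendieck \cite{Gr}, used by Raicu \cite{R} in the toric case.

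Section \ref{sec2} collects definitions and known results. Theorem \ref{A} is proved in Section \ref{sec3}, which also shows how effectivity fails for other relations. Sections \ref{sec4} and \ref{sec5} contain the proofs of Theorems \ref{B} and \ref{Cthm}.

All rings are commutative, and a Dedekind domain is not a field. A \emph{one-dimensional} semi-local ring is one whose maximal ideals all have height one. We write $\Fitt_j(N)$ for the Fitting ideals of a module $N$, indexed so that a free module of rank $r$ has $\Fitt_{r-1}=(0)$ and $\Fitt_r=(1)$.

\section{Strict closure and equivalence relations}\label{sec2}

We first fix the terminology on strict closure. The \emph{Amitsur complex} of an extension $A/R$ is
$$A\to A\otimes_RA\to A\otimes_RA\otimes_RA\to\cdots,$$
starting in degree zero. Its zeroth cohomology is $R^*_A$, and the complex is unchanged if $R$ is replaced by $R^*_A$. We call $R\to A$ a \emph{morphism of effective descent} for a class of modules if $M\mapsto M\otimes_RA$ is an equivalence from the $R$-modules in this class to the $A$-modules in this class with descent data.

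A one-dimensional Cohen--Macaulay semi-local ring is an \emph{Arf ring} if each integrally closed ideal $I$ containing a non-zerodivisor satisfies $I^2=aI$ for some $a\in I$ \cite[Theorem 2.2]{L}.

\begin{thm}[{\cite[Proposition 4.5, Theorem 4.6]{L}, \cite[Theorem 4.4]{C}}]\label{zariski}
A one-dimensional Cohen--Macaulay semi-local ring $R$ is an Arf ring if and only if $R=R^*$.
\end{thm}

Next we turn to groupoids. A \emph{groupoid $G$ on $A$} is a groupoid in affine schemes whose scheme of objects is $\Spec A$. We denote its scheme of arrows by $\Spec\Gamma$, and the source and target maps by $s,t:A\to\Gamma$. We regard $\Gamma$ as an $A$-module through $t$; inversion of arrows identifies this with the structure given by $s$. The ring of invariants is $A^G=\Ker(s-t)$.

\begin{defn}
We call $G$ \emph{finite} if $\Gamma$ is a finitely presented $A$-module. We call $G$ an \emph{equivalence relation} if the map $A\otimes_{\mathbb Z}A\to\Gamma$, $a\otimes b\mapsto t(a)s(b)$, is surjective. An equivalence relation is \emph{effective} if $A\otimes_{A^G}A\to\Gamma$ is bijective.
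\end{defn}

Let $\Spec\Gamma^m$ be the scheme of chains of arrows $x_0\leftarrow\cdots\leftarrow x_m$. Thus $\Gamma^0=A$, $\Gamma^1=\Gamma$, and $\Gamma^\bullet$ is a cosimplicial ring, the \emph{nerve} of $G$. Let $v_i:A\to\Gamma^m$ correspond to the vertex $x_i$, and $e_{ij}:\Gamma\to\Gamma^m$ to the arrow $x_i\leftarrow x_j$. For a fixed $i$, a chain amounts to $m$ arrows with target $x_i$. Hence the maps $e_{ij}$ with $j\ne i$ give an isomorphism
\begin{equation}\label{star}
\Gamma\otimes_A\cdots\otimes_A\Gamma\cong\Gamma^m,
\end{equation}
where $A$ acts on $\Gamma^m$ through $v_i$.

A \emph{$G$-module} is an $A$-module $E$ with an isomorphism $E\otimes_{A,s}\Gamma\to E\otimes_{A,t}\Gamma$ satisfying the cocycle condition. Equivalently, it is a cosimplicial $\Gamma^\bullet$-module $E^\bullet$ with $E^0=E$ whose structure maps become bijective after extension of scalars. We denote the cohomology of $E^\bullet$ by $H^i(G,E)$ and set $E^G=H^0(G,E)$. A $G$-module is called flat if it is flat over $A$. When $\Gamma=A\otimes_RA$, the $G$-modules are the descent data and $\Gamma^\bullet$ is the Amitsur complex.

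\begin{thm}[{\cite[Th\'eor\`eme 4.1]{G}}]\label{gabriel}
Let $G$ be a finite equivalence relation on $A$ with $\Gamma$ locally free. Then $G$ is effective, and $A$ is finite and faithfully flat over $A^G$. Hence, by faithfully flat descent, every $G$-module $E$ satisfies $E=AE^G$ and $H^i(G,E)=(0)$ for $i>0$.
\end{thm}

\begin{defn}
An $A$-module $N$ is \emph{of Smith type} if it is finitely presented and, for each $\p\in\Spec A$, we have $N_\p\cong\bigoplus_{i=1}^nA_\p/(d_i)$ with $d_1\mid d_2\mid\cdots\mid d_n$. The $d_i$ may be units or zero. A groupoid is \emph{of Smith type} if $\Gamma$ is.
\end{defn}

By finite presentation, such a decomposition extends to a Zariski neighborhood of $\p$. The condition is preserved by base change. Recall that $A$ is \emph{arithmetical} if the ideals of each $A_\p$ are totally ordered by inclusion.

\begin{lem}\label{smith}
A finitely presented $A$-module is of Smith type if $A$ is arithmetical, or if each of its Fitting ideals is zero or invertible.
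\end{lem}

\begin{proof}
We may assume that $A$ is local. Let $U\neq0$ be a presentation matrix. In both cases its entries generate a principal ideal, so some entry $d$ divides all the others. Row and column operations transform $U$ into $(d)\oplus dU'$. In the first case we apply induction to $U'$. In the second case $d$ is a non-zerodivisor, and the ideals of minors satisfy $I_{k+1}(U)=d^{k+1}I_k(U')$. Thus $U'$ satisfies the same hypothesis, and induction applies again.
\end{proof}

We also need the following result, which goes back to Ferrand \cite{F}. We include the short argument through injective modules (cf.\ \cite{E}), since our rings are not Noetherian.

\begin{lem}\label{ferrand}
Let $A/R$ be an extension such that $A$ is a finitely generated $R$-module. If $M$ is an $R$-module and $M\otimes_RA$ is $A$-flat, then $M$ is $R$-flat.
\end{lem}

\begin{proof}
Set $N=\Hom_{\mathbb Z}(M,\mathbb Q/\mathbb Z)$, and let $N'$ be its injective hull over $R$. The $A$-module $\Hom_R(A,N)=\Hom_{\mathbb Z}(M\otimes_RA,\mathbb Q/\mathbb Z)$ is injective. The extension $N^{\oplus n}\subseteq N'^{\oplus n}$ is essential. Evaluating at $n$ generators of $A$, we see that $\Hom_R(A,N)\subseteq\Hom_R(A,N')$ is essential as well, and hence an equality. Every element of $N'$ is $\varphi(1)$ for some $\varphi\in\Hom_R(A,N')$. Thus $N=N'$ is injective, so $M$ is flat.
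\end{proof}

\section{Effectivity and descent}\label{sec3}

Let $G$ be a finite groupoid on $A$. An ideal $I$ of $A$ is \emph{invariant} if $s(I)\Gamma=t(I)\Gamma$. In this case $I\Gamma^m=v_i(I)\Gamma^m$ does not depend on $i$, and $\Gamma^\bullet/I\Gamma^\bullet$ is the nerve of a groupoid $G/I$ on $A/I$. The aim of this section is the following theorem.

\begin{thm}\label{main}
Let $G$ be an equivalence relation of Smith type on $A$, and set $R=A^G$.
\begin{enumerate}[$(1)$]
\item $A$ is a finitely generated $R$-module, and $G$ is effective.
\item Every flat $G$-module $E$ satisfies $E=AE^G$ and $H^i(G,E)=(0)$ for $i>0$.
\item $R\to A$ is a morphism of effective descent for flat modules, and for finitely generated projective modules.
\end{enumerate}
\end{thm}

We need two preliminary results, both valid for groupoids.

\begin{lem}\label{fitt}
The Fitting ideals of $\Gamma$ are invariant.
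\end{lem}

\begin{proof}
Regard $\Gamma^2$ as a $\Gamma$-module through $e_{01}$. By \eqref{star} with $i=0$, it is the base change of the $A$-module $\Gamma$ along $t$. By \eqref{star} with $i=1$, it is also the base change along $s$. Fitting ideals commute with base change.
\end{proof}

\begin{prop}\label{residual}
Let $G$ be a groupoid of Smith type, and let $I$ be an invariant ideal that is finitely generated and locally principal. Set $K^m=(0):_{\Gamma^m}I\Gamma^m$.
\begin{enumerate}[$(1)$]
\item $\Gamma^\bullet/K^\bullet$ is the nerve of a closed subgroupoid of $G$ on $A/K^0$. We denote it by $G:I$.
\item $I\Gamma^\bullet$ is a $(G:I)$-module whose underlying module $I$ is locally free of rank one over $A/K^0$.
\item For a flat $G$-module $E$, $IE^\bullet$ is a flat $(G:I)$-module. Hence there is a long exact sequence
$$\cdots\to H^i(G:I,IE)\to H^i(G,E)\to H^i(G/I,E/IE)\to\cdots.$$
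\end{enumerate}
\end{prop}

\begin{proof}
(1) The maps $e_{ij}$ and the structure maps of $\Gamma^\bullet$ extend the ideals $I\Gamma^m$ to one another. Hence they carry the ideals $K^m$ into one another. We claim that
\begin{equation}\label{claim}
K^m=\sum_{j=1}^me_{0j}(K^1)\Gamma^m\qquad(m\ge1).
\end{equation}
Let $A$ act through $v_0$ and localize at a prime of $A$. Then $I=(y)$ and $\Gamma=\bigoplus A/(d_i)$, where the ideals $(d_i)$ are totally ordered. By \eqref{star}, the quotients of $\Gamma^m$ by the two sides of \eqref{claim} are
$$\bigoplus_{i_1,\dots,i_m}A\big/\big((d_{i_1},\dots,d_{i_m}):y\big)\quad\text{and}\quad\bigoplus_{i_1,\dots,i_m}A\Big/\sum_{k=1}^m\big((d_{i_k}):y\big).$$
They agree, because one of the ideals $(d_{i_k})$ contains the others. This proves \eqref{claim}.

Set $Z=\Spec(\Gamma/K^1)$. The arrows in $Z$ have their source and target in $\Spec(A/K^0)$. Moreover, $Z$ contains the identities of these objects and is closed under inversion. By \eqref{claim}, a chain lies in $\Spec(\Gamma^m/K^m)$ if and only if its arrows $x_0\leftarrow x_j$ lie in $Z$, and then all its arrows do. For $m=2$ this says that $g^{-1}h\in Z$ whenever $g,h\in Z$ have the same target. Thus $Z$ is a groupoid with nerve $\Gamma^\bullet/K^\bullet$.

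(2) The ideal $I\Gamma^m$ is finitely generated and locally principal, with annihilator $K^m$. So it is locally free of rank one over $\Gamma^m/K^m$. The structure maps send local generators to local generators, which gives the assertion.

(3) Since $E^m$ is flat over $\Gamma^m$, we have $IE^m=I\Gamma^m\otimes_{\Gamma^m}E^m$. Now use (2) and the exact sequence $0\to IE^\bullet\to E^\bullet\to E^\bullet/IE^\bullet\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We prove (1) and (2) together, by induction on the least $r$ with $\Fitt_r(\Gamma)=A$. If $r=0$, then $\Gamma=(0)$ and hence $A=(0)$. Let $r>0$ and set $J=\Fitt_{r-1}(\Gamma)$. After deleting or inserting zero summands, we may write Zariski locally
$$\Gamma=\bigoplus_{i=1}^rA/(dc_i),\qquad 1=c_1\mid c_2\mid\cdots\mid c_r,\qquad J=(d).$$
By Lemma \ref{fitt}, Proposition \ref{residual} applies to $J$. The module $\Gamma/J\Gamma$ is locally free over $A/J$, so Theorem \ref{gabriel} applies to $G/J$. The equivalence relation $G'=G:J$ lives on $A'=A/((0):J)$. Since $(dc_i):d=(c_i)+((0):d)$, its ring is locally
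$$\Gamma'=\bigoplus_{i=2}^rA'/(c_i).$$
Hence the induction hypothesis applies to $G'$.

Let $E$ be a flat $G$-module. The long exact sequence of Proposition \ref{residual} gives $H^i(G,E)=(0)$ for $i>0$, together with an exact sequence
\begin{equation}\label{ses}
0\to(JE)^{G'}\to E^G\to(E/JE)^{G/J}\to0.
\end{equation}
The left term generates $JE$ and the right term generates $E/JE$. Thus $E^G$ generates $E$, which proves (2).

For (1), set $S=(A')^{G'}$ and $\fkj=J^{G'}=J\cap R$. Then $\fkj$ is both an ideal of $R$ and an $S$-module. We have $J=\fkj A$ by (2) for $G'$, and $R/\fkj=(A/J)^{G/J}$ by \eqref{ses}. In particular, $A/J$ is a finitely generated $R$-module. Choose finitely many $b_k\in A$ whose images generate $A'$ over $S$. Then
$$J=\fkj A'=\sum_k\fkj b_k\subseteq\sum_kRb_k.$$
Therefore $A$ is a finitely generated $R$-module.

Let $\pi:A\otimes_RA\to\Gamma$ be the natural surjection. Modulo $\fkj$ it becomes the map $A/J\otimes_{R/\fkj}A/J\to\Gamma/J\Gamma$, which is bijective by Theorem \ref{gabriel}. Hence $\Ker\pi\subseteq\fkj(A\otimes_RA)$. We claim that there is a map
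$$\varphi:J\otimes_SA'\to A\otimes_RA,\qquad y\otimes\ol b\mapsto y\otimes b,$$
where $\ol b$ is the image of $b\in A$. Write $y=\sum u_ka_k$ with $u_k\in\fkj$ and $a_k\in A$. Then $y\otimes b=\sum a_k\otimes u_kb$, and this depends only on $\ol b$. For $\rho\in S$ we have $u_k\rho\in\fkj\subseteq R$, so
$$y\rho\otimes b=\sum a_k\otimes(u_k\rho)b=\sum a_k\otimes u_k(\rho\ol b)=\varphi(y\otimes\rho\ol b).$$
This proves the claim. The image of $\varphi$ is $\fkj(A\otimes_RA)$, and $\pi\varphi$ is the composite
$$J\otimes_SA'=J\otimes_{A'}(A'\otimes_SA')\to J\otimes_{A'}\Gamma'\to J\Gamma.$$
The first arrow is bijective by induction, and the second by Proposition \ref{residual} (2). Hence $\Ker\pi=(0)$, which proves (1).

We now prove (3). For a flat $R$-module $M$ we have $(M\otimes_RA)^G=M$, so the functor $M\mapsto M\otimes_RA$ is fully faithful. Let $E$ be a flat $G$-module and set $M=E^G$. By (2), there are a free $R$-module $F$ and a map $F\to M$ such that $F\otimes_RA\to E$ is surjective. Since $E$ is flat, the kernel $L$ is flat and its formation commutes with base change. So $L$ is a flat $G$-module. By (2) for $L$, the sequence
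$$0\to L^G\to F\to M\to0$$
is exact and $L=AL^G$. Therefore $M\otimes_RA=E$, and $M$ is flat by Lemma \ref{ferrand}.

If $E$ is finitely generated and projective, we may take $F$ of finite rank, so $M$ is finitely generated. The same argument applies to $L$ and shows that $L^G$ is finitely generated. Thus $M$ is flat and finitely presented, and hence projective.
\end{proof}

Together with Lemma \ref{smith}, the theorem gives the following for strict closures in any dimension.

\begin{cor}\label{higher}
Let $A/R$ be an extension such that $A$ is a finitely presented $R$-module and each ideal $\Fitt_j(A)A$ is zero or invertible. Then the Amitsur complex of $A/R$ is exact in positive degrees, and $R^*_A\to A$ is a morphism of effective descent for flat modules.
\end{cor}

We end this section by showing that the hypothesis of Theorem \ref{main} cannot be omitted.

\begin{ex}\label{four}
Suppose that $A$ is not arithmetical. Choose $\p\in\Spec A$ and $x,y\in A$ such that neither divides the other in $A_\p$. Set $I_{ii}=(0)$, $I_{ij}=I_{ji}$, and
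$$I_{12}=I_{34}=(x),\quad I_{13}=I_{24}=(y),\quad I_{23}=(x+y),\quad I_{14}=(x,y).$$
Since $I_{ik}\subseteq I_{ij}+I_{jk}$, the ring $\Gamma=\prod_{i,j}A/I_{ij}$ defines a finite equivalence relation on $A^4$. Its invariants are the $(f_1,\dots,f_4)$ with $f_i-f_j\in I_{ij}$. If it were effective, the differences $f_4-f_1$ would generate $I_{14}$.

The vector space $(x,y)\otimes_A\kappa(\p)$ has basis $x,y$. In this space, the conditions on $f_1,f_2,f_3$ give $f_2-f_1=cx$ and $f_3-f_1=-cy$ for some $c\in\kappa(\p)$. The conditions on $f_4-f_2$ and $f_4-f_3$ then give $f_4-f_1=c(x-y)$. These elements do not span the space, so the relation is not effective.
\end{ex}

\begin{cor}\label{arith}
A ring $A$ is arithmetical if and only if every finite equivalence relation on $A^n$ is effective for every $n\ge1$.
\end{cor}

\begin{proof}
If $A$ is arithmetical, so is $A^n$, and Lemma \ref{smith} and Theorem \ref{main} apply. The converse is Example \ref{four}.
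\end{proof}

For a domain $A$ and relations of the special form $\prod A/I_{ij}$, this corresponds to the characterization of Pr\"ufer domains by generalized splines in \cite{Sp}.

\begin{cor}\label{dim}
Let $A$ be a normal domain, finitely generated over an algebraically closed field $k$. Every finite equivalence relation on $A$ is effective if and only if $\dim A\le1$.
\end{cor}

\begin{proof}
If $\dim A\le1$, then $A$ is arithmetical. Let $\dim A\ge2$. Four distinct maximal ideals give a surjection $A\to D=(k[x,y]/(x,y)^2)^4$. Let $\Lambda$ be the ring of the relation on $D$ in Example \ref{four}, let $\Lambda\to D$ correspond to the identity arrows, and set $\Gamma=A\times_D\Lambda$. Through either $s$ or $t$, the module $\Gamma$ is the direct sum of $A$ and $\Ker(\Lambda\to D)$. Hence
$$\Gamma\otimes_{s,A,t}\Gamma=A\times_D(\Lambda\otimes_{s,D,t}\Lambda),$$
and $\Gamma$ defines a finite equivalence relation on $A$. If $\Gamma=A\otimes_RA$, then reduction modulo $\Ker(A\to D)$ gives $\Lambda=D\otimes_RD$. This contradicts Example \ref{four}.
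\end{proof}

\section{Galois correspondence for Arf rings}\label{sec4}

Let $A$ be a finite product of Dedekind domains, and let $R$ be a subring over which $A$ is a finitely generated module. Then $R$ is Noetherian by the Eakin--Nagata theorem. It is reduced and its maximal ideals have height one. We call $R$ an \emph{Arf subring} of $A$ if moreover $R_M$ is an Arf ring for every maximal ideal $M$.

\begin{thm}\label{galois}
The maps $G\mapsto A^G$ and $R\mapsto\Spec(A\otimes_RA)$ are mutually inverse, inclusion-reversing bijections between the finite equivalence relations on $A$ and the Arf subrings of $A$. For each Arf subring $R$, the map $R\to A$ is a morphism of effective descent for flat modules.
\end{thm}

\begin{proof}
Let $R$ be any subring over which $A$ is a finitely generated module. The minimal primes of $A$ contract to minimal primes of $R$, so $\ol R\subseteq A$. The ring $\ol R$ is a finite product of Dedekind domains, and $A$ is faithfully flat over it. Hence $R^*_A\subseteq\ol R$, and $\ol R\otimes_R\ol R\to A\otimes_RA$ is injective. Thus $R^*_A=R^*$. Since integral closure and strict closure commute with localization here, Theorem \ref{zariski} shows that $R$ is an Arf subring if and only if $R=R^*_A$.

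In particular, an Arf subring is the ring of invariants of its relation. Conversely, let $G$ be a finite equivalence relation and $R=A^G$. By Lemma \ref{smith} and Theorem \ref{main}, $A$ is a finitely generated $R$-module and $\Gamma=A\otimes_RA$. Hence $R^*_A=A^G=R$, and $R$ is an Arf subring. The last assertion is Theorem \ref{main} (3).
\end{proof}

\begin{rem}
Effectivity extends to a nonsingular curve $X$ over a field, affine or not. An equivalence class of closed points lies in an affine open subset. Removing the finitely many classes that meet the complement, we obtain an invariant affine open subset. The quotients of these subsets glue, since invariants commute with localization. Thus every finite equivalence relation on $X$ is $X\times_YX$ for a curve $Y$ with Arf local rings.
\end{rem}

For the rest of this section, let $R$ be a one-dimensional Cohen--Macaulay semi-local ring with Jacobson radical $\m$. Its blow-up $R_1=\bigcup_{\ell}(\m^\ell:\m^\ell)$ is a ring of the same kind and a finitely generated $R$-module. Moreover, $\m R_1=xR_1$ for a non-zerodivisor $x\in R_1$ \cite[Proposition 1.1]{L}. With $R_0=R$ and $R_{n+1}=(R_n)_1$, we have $\ol R=\bigcup_nR_n$ \cite[Proof of Theorem 4.6]{L}.

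\begin{lem}\label{tower}
The $R_n$-module $R_n\otimes_RR_n$ is of Smith type for every $n\ge0$.
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. The tower commutes with localization at maximal ideals of $R$, so we may assume that $R$ is local. Set $B=R_n$ and $\Gamma=B\otimes_RB$. We first show that
\begin{equation}\label{ann}
\Gamma/((0):x)=B\otimes_{R_1}B.
\end{equation}

Let $b_1,\dots,b_r$ be minimal generators of the $R$-module $B$. A corresponding presentation matrix has entries in $\m$, so it equals $xU$ for a matrix $U$ over $R_1$. Let $L\subseteq B^{\oplus r}$ be the $B$-span of the columns of $U$. Then $\Gamma=B^{\oplus r}/xL$ and $(0):_\Gamma x=L/xL$. The columns of $U$ are relations among the $b_i$ with coefficients in $R_1$. Hence $(0):_\Gamma x$ maps to zero in $B\otimes_{R_1}B$.

Conversely, we must show that $\m$ annihilates the kernel of $\Gamma\to B\otimes_{R_1}B$. After the faithfully flat extension $R\to R[T]_{\m R[T]}$, we may assume that $\m$ has a principal reduction $(a)$. Then $R_1=R[\m/a]$ and $\m\Gamma=a\Gamma$. The kernel is generated by the elements $\frac ya\otimes1-1\otimes\frac ya$ with $y\in\m$, and these are annihilated by $a$. This proves \eqref{ann}.

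By \eqref{ann} and induction, $B^{\oplus r}/L$ is of Smith type. Over a local ring, two surjections from a free module of rank $r$ onto the same module differ by an automorphism. So for each $\p\in\Spec B$ there is a basis of $B_\p^{\oplus r}$ in which $L_\p=\bigoplus(d_i)$ with $d_1\mid\cdots\mid d_r$. Then $\Gamma_\p=\bigoplus B_\p/(xd_i)$.
\end{proof}

\begin{thm}\label{CM}
The Amitsur complex of $\ol R/R$ is exact in positive degrees, and $R^*\to\ol R$ is a morphism of effective descent for finitely generated projective modules. The same descent property holds for $R\to\ol R$ if and only if $R$ is an Arf ring.
\end{thm}

\begin{proof}
The Amitsur complex of $\ol R/R$ is the direct limit of those of $R_n/R$. These are exact in positive degrees by Lemma \ref{tower} and Theorem \ref{main}.

A finitely generated projective $\ol R$-module with a descent datum is defined by finitely many elements and equations, so it is defined over some $R_n$. By Theorem \ref{main}, it is extended from a finitely generated projective module over $R^*_{R_n}\subseteq R^*$. Full faithfulness holds because the ring of invariants is $R^*$.

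Finally, the endomorphism ring of the trivial descent datum on $\ol R$ is $R^*$. Hence $R\to\ol R$ has the descent property if and only if $R=R^*$, and Theorem \ref{zariski} applies.
\end{proof}

\begin{rem}
Let $R$ be local and $n\ge1$. The relation $R_n\otimes_RR_n$ modulo $\m$ has invariants $R/\m$. By \eqref{ann}, its residual relation is $R_n\otimes_{R_1}R_n$. The element $x\in\m R_1$ is invariant, again by \eqref{ann}. So Proposition \ref{residual} gives, in degree zero,
$$R^*_{R_n}=R+x\,(R_1)^*_{R_n}.$$
This is the recursion behind the formula for $R^*$ in \cite[Theorem 1.1]{I1}. The sequence \eqref{ses} extends it to all relations of Smith type.
\end{rem}

\begin{ex}
Let $A=k[[z]]$ and $R=k[[z^3,z^{3\ell+1}]]$ with $\ell\ge1$. Then
$$A\otimes_RA=A[u]/\big(u^3-z^3,\,z^{3\ell}(u-z)\big)\cong A\oplus(A/(z^{3\ell}))^{\oplus2}.$$
Here $J=(z^{3\ell})$, the relation $G:J$ is the diagonal, and $G/J$ has invariants $k[z^3]/(z^{3\ell})$. So \eqref{ses} gives $R^*=k[[z^3]]+z^{3\ell}A$ in one step, in agreement with the computation by $\ell$ blow-ups in \cite{I1}.
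\end{ex}

\section{Finite groupoids and group schemes}\label{sec5}

In this section we prove Theorem \ref{Cthm}. The main point is to construct a faithful vector bundle, after which Theorem \ref{main} applies to its frame bundle.

Let $G$ be a groupoid on $A$. By a \emph{free $G$-algebra} we mean an $A$-algebra $W$, locally free of constant positive finite rank, with an action of $G$ on $\Spec W$ whose action groupoid is an equivalence relation. Such a $W$ is in particular a $G$-module. Finite products of copies of $W$ are free $G$-algebras, and $W$ restricts to a free algebra over every closed subgroupoid. If $\Gamma$ is locally free of constant rank, then $\Gamma$ is a free $G$-algebra, with $G$ acting by composition.

\begin{lem}\label{free}
Let $G$ be of Smith type, $W$ a free $G$-algebra, and $F$ a flat $G$-module.
\begin{enumerate}[$(1)$]
\item $H^i(G,W\otimes_AF)=(0)$ for $i>0$.
\item If $A$ is Artinian and $F$ is $A$-free of finite rank $n$, then $W\otimes_AF\cong W^{\oplus n}$ as $G$-modules.
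\end{enumerate}
\end{lem}

\begin{proof}
The action groupoid $H$ has ring $W\otimes_A\Gamma$, so it is an equivalence relation of Smith type on $W$. The module $W\otimes_AF$ is a flat $H$-module, and its complexes for $G$ and $H$ coincide. Thus (1) follows from Theorem \ref{main} (2). In (2), $W\otimes_AF$ descends to a projective module of rank $n$ over the semi-local ring $W^H$, and such a module is free.
\end{proof}

From now on, $A$ is a Dedekind domain. Every finite groupoid on a quotient of $A$ is then of Smith type by Lemma \ref{smith}.

\begin{prop}\label{bundle}
Let $G$ be a finite groupoid on $A$. There is a $G$-module $V$, finitely generated and projective over $A$, such that the automorphism group scheme of each geometric point $\xi$ of $\Spec A$ acts faithfully on the fibre $V(\xi)$.
\end{prop}

\begin{proof}
Let $d\ge1$ be the rank of $\Gamma$ and set $J=\Fitt_d(\Gamma)\ne(0)$. By \eqref{star}, each $\Gamma^m$ is the direct sum of a projective module and a torsion module annihilated by $J$. Hence $G'=G:J$ is a groupoid on $A$ whose ring $\Gamma'$ is projective of rank $d$, and
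\begin{equation}\label{glue}
\Gamma^m=\Gamma'^m\times_{\Gamma'^m/J\Gamma'^m}\Gamma^m/J\Gamma^m.
\end{equation}
Let $V'=\Gamma'$, a free $G'$-algebra. If $J=A$, we take $V=V'$. Assume that $J\ne A$.

\emph{Step 1: a free algebra on the bad fibres.} For $\p\supseteq J$, let $r(\p)>d$ be the minimal number of generators of $\Gamma_\p$. Define an ideal $I$ with $J\subseteq I\subseteq\sqrt J$ by
$$I_\p=\Fitt_{r(\p)-1}(\Gamma)_\p\qquad(\p\supseteq J).$$
By Lemma \ref{fitt}, the number of generators of $\Gamma$ is the same at the source and at the target of any arrow, and $I$ is invariant. The values of $r(\p)$ decompose $G/I$ into a disjoint union of groupoids whose rings are locally free of constant rank. On each of them, take a product of copies of its ring, so that the ranks agree. This gives a free $G/I$-algebra $W_1$ of constant rank $N$.

\emph{Step 2: lifting.} We show that the module $W_1$ lifts to a $G/I^j$-module $W_j$, free over $A/I^j$, for every $j$. Such a module is given by a matrix $g\in\GL_N(\Gamma/I^j\Gamma)$ with $g_{01}g_{12}=g_{02}$, where $g_{ab}=e_{ab}(g)$. Lift $g$ to $h\in\GL_N(\Gamma/I^{j+1}\Gamma)$ and set
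$$c=h_{01}h_{12}h_{02}^{-1}-1.$$
The entries of $c$ lie in $I^j\Gamma^2/I^{j+1}\Gamma^2$. Apply Proposition \ref{residual} to $G/I^{j+1}$ and the ideal $I^j/I^{j+1}$. We find that $I^j\Gamma^\bullet/I^{j+1}\Gamma^\bullet$ is an invertible module $L$ over a closed subgroupoid $H$ of $G/I$. Computing $h_{01}h_{12}h_{23}$ in two ways gives
$$g_{01}c_{123}g_{01}^{-1}-c_{023}+c_{013}-c_{012}=0.$$
Thus $c$ is a $2$-cocycle of $H$ with values in $\End(W_1)\otimes L=W_1\otimes(W_1^\vee\otimes L)$. By Lemma \ref{free} (1), we can write $c=g_{01}b_{12}g_{01}^{-1}-b_{02}+b_{01}$ for a $1$-cochain $b$. Then $(1-b)h$ defines $W_{j+1}$.

Choose $j$ with $I^j\subseteq J$ and set $W=W_j/JW_j$. This is a $G/J$-module lifting $W_1$.

\emph{Step 3: comparison with $V'$.} Over $G'/I$, both $W_1$ and $V'/IV'$ are free algebras. Lemma \ref{free} (2) gives
$$W_1^{\oplus d}\cong W_1\otimes V'/IV'\cong(V'/IV')^{\oplus N}.$$
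This isomorphism is an invariant element of $Q/IQ$, where
$$Q=\Hom\big(W^{\oplus d},(V'/JV')^{\oplus N}\big).$$
The $G'/J$-module $Q$ has the form $(V'/JV')\otimes F$ with $F$ flat. Hence $IQ$ is the tensor product of a free algebra and a flat module over $(G'/J):I$. By Lemma \ref{free} (1), its first cohomology vanishes. By Proposition \ref{residual} (3), our isomorphism lifts to a homomorphism of $G'/J$-modules
$$W^{\oplus d}\to(V'/JV')^{\oplus N}.$$
It is an isomorphism by Nakayama's lemma.

\emph{Step 4: gluing.} Set $V=(V')^{\oplus N}$. It is a $G'$-module. By Step 3, $V/JV$ is a $G/J$-module, and the two structures agree over $G'/J$. By \eqref{glue} for $m=1,2$, they define a $G$-module structure on $V$.

Let $\xi$ be a geometric point. If $J$ vanishes at $\xi$, then $V(\xi)$ is a sum of copies of $W_1(\xi)$. Otherwise $G$ and $G'$ agree at $\xi$, and $V(\xi)$ is a sum of copies of $V'(\xi)$. In either case the automorphism group scheme acts freely on the spectrum of a nonzero finite algebra. It therefore acts faithfully on that algebra, and on $V(\xi)$.
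\end{proof}

\begin{thm}\label{stack}
Let $G$ be a finite groupoid on $X=\Spec A$. There are a Noetherian ring $S$ with an action of some $\GL_N$, and a finite surjective morphism $X\to\mathcal Y=[\Spec S/\GL_N]$, such that $G$ is isomorphic to the groupoid $X\times_{\mathcal Y}X$.
\end{thm}

\begin{proof}
Take $V$ as in Proposition \ref{bundle}. Let $N$ now denote its rank, and let $P=\Spec B$ be its frame bundle. Then $G$ acts on $P$, commuting with $\GL_N$. The action groupoid $H$ has ring $B\otimes_A\Gamma$, so it is of Smith type.

The morphism $\Spec(B\otimes_A\Gamma)\to P\times P$ is finite. A nonempty geometric fibre is a torsor under the kernel of $\operatorname{Aut}(\xi)\to\GL(V(\xi))$ for some $\xi$, and this kernel is trivial. By Nakayama's lemma the morphism is a closed immersion. Thus $H$ is an equivalence relation.

Set $S=B^H$. By Theorem \ref{main}, $B$ is a finitely generated $S$-module and
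$$P\times_{\Spec S}P=\Spec(B\otimes_A\Gamma).$$
The ring $S$ is Noetherian by the Eakin--Nagata theorem. Invariants commute with flat base change, so the action of $\GL_N$ descends to $\Spec S$. Now $P$ is a $\GL_N$-torsor over $X$, and $\Spec(B\otimes_A\Gamma)$ is one over $\Spec\Gamma$. Dividing the groupoid $P\times_{\Spec S}P$ by $\GL_N$ gives the assertion.
\end{proof}

\begin{cor}\label{chev}
Let $G$ be a finite group scheme over $A$, not necessarily flat. Then $G$ is a closed subgroup scheme of some $\GL_{N,A}$. Moreover, it is the stabilizer of a vector in a representation of $\GL_{N,A}$ on a finitely generated projective $A$-module.
\end{cor}

\begin{proof}
Regard $G$ as a groupoid with $s=t$. After adding a projective module with trivial action, we may assume that $V$ is free. In the proof of Theorem \ref{stack} we then have $P=\GL_{N,A}$, and $G$ acts by left translation through a homomorphism $G\to\GL_{N,A}$. Since $H$ is an equivalence relation, this homomorphism is a closed immersion.

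The ring $S$ is an $A$-subalgebra of $B$, stable under right translation, and it is finitely generated by the Artin--Tate lemma. A representation of $\GL_{N,A}$ is the union of its finitely generated subrepresentations \cite[I.2.13]{J}. So some finitely generated subrepresentation $U\subseteq S$ generates the algebra $S$. It is torsion-free, and hence projective. We obtain an equivariant closed immersion of $\Spec S$ into the affine space of $U^\vee$. Let $v\in U^\vee$ be the image of the identity. Its stabilizer is the fibre of $\GL_{N,A}\to\Spec S$ through the identity. Since $H$ is effective, this fibre is $G$.
\end{proof}

\end{document}
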